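\documentclass{amsart}
\usepackage{amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbf g}
\newcommand{\gs}{\slashed g}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\M}{\mathcal M}
\newcommand{\pr}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline L}
\newcommand{\etab}{\underline\eta}
\newcommand{\chih}{\hat\chi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trch}{\operatorname{tr}\chi}
\newcommand{\nabb}{\slashed\nabla}
\newcommand{\dv}{\operatorname{div}}
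\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{\mathbf{Div}}}
\newcommand{\stu}{S_{t,u}}
\newcommand{\ab}{\bar a}

\begin{document}

\title[Light cones of rough Einstein metrics]{Light cones of microlocalized rough Einstein metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klainerman and Rodnianski showed that the time of existence for the Einstein vacuum equations in wave coordinates is controlled by the $H^s$ norm of the data for every $s>2$. The central part of their proof is the Asymptotics Theorem, which describes the light cones of the frequency truncated metric. We give short, self-contained proofs of both results. The torsion of the cones is estimated from a conservation law, and only angular derivatives of the Ricci defect are needed. The Strichartz inequality follows from the bound for the null expansion and an overlap estimate for thickened cones.
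\end{abstract}
\maketitle

\section{Introduction}

This paper is about rough solutions of the Einstein vacuum equations $\Ric(\g)=0$. In wave coordinates $x^0=t,x^1,x^2,x^3$ they reduce to
\begin{equation}\label{reduced}
\g^{\alpha\beta}\pr_\alpha\pr_\beta\g_{\mu\nu}=N_{\mu\nu}(\g,\pr\g),
\end{equation}
with $N$ quadratic in $\pr\g$. A solution is \emph{classical} if $\pr\g\in C^0_tH^{s'-1}$ for some $s'>\frac52$. The following result is due to Klainerman and Rodnianski \cite{KR1,KR2,KR3}.

\begin{theorem}[Main Theorem]\label{main}
Fix $s>2$. Let $\g$ be a classical solution of the Einstein vacuum equations in wave coordinates. Suppose that $\{t=0\}$ is spacelike and that $\g(0)$ is a continuous Lorentz metric tending to the Minkowski metric at infinity. Then the time of existence of $\g$ is bounded from below in terms of\footnote{As in \cite{KR1}, all constants may also depend on the constants of uniform non-degeneracy of $\g(0)$.} $\|\pr\g(0)\|_{H^{s-1}}$.
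\end{theorem}

In \cite{KR1} this is reduced, by conformal energy estimates, to the Asymptotics Theorem for the Eikonal equation of a microlocalized metric $H$. That theorem is the subject of \cite{KR2}. Its proof relies in turn on an estimate for the full gradient of $\R_{LL}(H)$, which takes up \cite{KR3}. We prove both theorems here, and we use no estimate from these three papers.

The use of Strichartz inequalities on frequency dependent time intervals goes back to Bahouri--Chemin \cite{BC} and Tataru \cite{Ta}. The exponent $s>2$ was also reached, for general quasilinear wave equations, by Smith--Tataru \cite{ST} with a wave packet parametrix and by Wang \cite{Wa} with vectorfields and a conformal change of metric. Both proofs need energy estimates on null hypersurfaces, and control of derivatives of their second fundamental form $\chi$.

Our argument rests on four observations.

\begin{enumerate}
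\item \emph{The Main Theorem needs no sharp estimate for the derivatives of $\chi$ or for the torsion $\eta$.} We test the wave equation against a flat spherical wave written in terms of the optical function. The error involves $\trch$ undifferentiated, and we estimate it in absolute value. What remains is to bound the overlap of thickened light cones, and a single energy identity does that (Lemma \ref{overlap}). No wave packets, conformal energy or flux of second derivatives of the metric appear.

\item \emph{The cones can be constructed under one bootstrap inequality.} Their sections are radial graphs, so Calder\'on--Zygmund theory is needed only on the round sphere.

\item \emph{The mass aspect function obeys a conservation law} (Proposition \ref{mass}). Integrating it gives an explicit formula, which replaces the nonlocal quantity $\slashed\mu$ of \cite{KR2} and its coupled transport and Hodge systems.

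\item \emph{Only angular derivatives of $\Ric(H)$ occur.} They are controlled by a flux estimate averaged over translations (Lemma \ref{flux}). This makes \cite{KR3} unnecessary.
\end{enumerate}

Several ingredients are known. Recovering $\chi$ from its trace by writing the surface as a graph is taken from \cite{ST}. Our test function is a crude version of the Kirchhoff--Sobolev parametrix, for which see \cite{KR4}. Overlap counts for wave packets are used in \cite{ST}, and physical space proofs of flat space-time estimates appear in \cite{Sc,KRT}. The mass aspect function, and its use together with the Codazzi and Raychaudhuri equations, come from \cite{CK}. Its version with the Gauss curvature is used in \cite{LR}, and equation \eqref{damour} is a form of Damour's equation \cite{Da}. Averaging the flux is akin to Alinhac's weighted energy inequality \cite{Al}.

The plan of the paper is the following.
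\begin{itemize}
\item Section \ref{s:geom} contains the definitions and the statement of the Asymptotics Theorem.
\item Sections \ref{s:null} and \ref{s:metric} collect the structure equations and the properties of $H$.
\item In Section \ref{s:cones} we construct the cones and estimate $\chi$.
\item Section \ref{s:asymp} completes the proof of the Asymptotics Theorem.
\item Section \ref{s:main} proves the Main Theorem. It does not depend on Section \ref{s:asymp}.
\end{itemize}

We work under the assumption below, which is recovered by continuity at the end of Section \ref{s:main}.

\medskip\noindent
{\bf Metric Hypothesis.} On $[0,T_0]\times\mathbb R^3$, $T_0\le1$, the classical solution $\g$ takes values in a fixed compact set of Lorentz matrices with positive definite spatial part, and for a fixed $0<\gamma\le\frac12$
\begin{equation}\label{hyp}
\|\pr\g\|_{L^\infty_tH^{1+\gamma}}+\|\pr\g\|_{L^2_tL^\infty_x}\le B_0 .
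\end{equation}

\section{Geometric preliminaries}\label{s:geom}

Fix $\ep_0$ with $0<5\ep_0<\gamma$. Let $\la$ be a large dyadic number and put $\de=\la^{-8\ep_0}$. Implicit constants never depend on $\la$. We write $\pr$ for space-time and $\nabla$ for spatial coordinate derivatives.

\begin{definition}
An interval $I\subset[0,T_0]$ is \emph{admissible} if $|I|\le\de$ and $\|\pr\g\|_{L^2_IL^\infty_x}\les\de^{1/2}$.
\end{definition}

By \eqref{hyp}, $[0,T_0]$ is a union of $O(\de^{-1})$ admissible intervals. We fix one, translate it to start at $t=0$, and set
\[
G(t,x)=\g(\la^{-1}t,\la^{-1}x),\qquad H=PG,\qquad 0\le t\le t_*=\la|I|\le\la^{1-8\ep_0}.
\]
Here $P$ is the Littlewood--Paley cut-off to spatial frequencies below $1$. It is the convolution with a Schwartz function $\mathcal K$ of integral one. The metric $H$ is smooth in $x$ and, by \eqref{reduced}, of class $C^3$ in $t$. This suffices for our computations.

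All geometric objects refer to $H$. We denote by $\D$ its connection, by $\R(X,Y)=[\D_X,\D_Y]-\D_{[X,Y]}$ its curvature and by $\R_{\alpha\beta}$ its Ricci tensor. The slices $\Sigma_t$ have induced metric $h$, future unit normal $T$, lapse $n=(Tt)^{-1}$ and second fundamental form $k(X,Y)=-\langle\D_XT,Y\rangle$.

\begin{definition}[Optical function]
An \emph{axis} $\Gamma$ is an integral curve of $T$, and $\Gamma_t=\Gamma\cap\Sigma_t$. The cone $C_u$ is the union of the future null geodesics from $\Gamma_u$. Their affine tangent $L'$ is normalized by $\langle L',T\rangle=-n^{-1}$ at the vertex. We set $\stu=C_u\cap\Sigma_t$. When the cones form a foliation, $u$ is called the optical function of $\Gamma$.
\end{definition}

We shall see that $L'=-\D u$. Thus $u$ is the outgoing solution of $H^{\alpha\beta}\pr_\alpha u\,\pr_\beta u=0$ with $u=t$ on $\Gamma$.

\begin{definition}[Null pair and Ricci coefficients]
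Set $b^{-1}=-\langle L',T\rangle$, $L=bL'=T+N$ and $\Lb=T-N$. For $e_A,e_B$ tangent to $\stu$ let
\[
\chi_{AB}=\langle\D_AL,e_B\rangle,\qquad \eta_A=\tfrac12\langle\D_{\Lb}L,e_A\rangle,\qquad\etab_A=\tfrac12\langle\D_L\Lb,e_A\rangle .
\]
\end{definition}

We write $\gs,\nabb,\dv,K$ for the metric, connection, divergence and Gauss curvature of $\stu$, and $4\pi r^2$ for its area. The trace and traceless part of $\chi$ are $\trch$ and $\chih$. The second fundamental form of $\stu$ in $\Sigma_t$ is $\theta=\chi+k$. From now on $s$ is the parameter with $Ls=1$ that vanishes on $\Gamma$. If $k_N$ denotes the $1$-form $k(N,\cdot)$ on $\stu$, then
\begin{equation}\label{frame}
\D_AL=\chi_A^Be_B-k_{AN}L,\qquad\eta=\nabb\log b+k_N,\qquad\etab=\nabb\log n-k_N .
\end{equation}
These formulas define $\chi,\eta,\etab$ on a single cone, before any foliation is known to exist.

\begin{theorem}[Asymptotics Theorem]\label{asymp}
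Assume the Metric Hypothesis, and let $H$ correspond to an admissible interval and a sufficiently large $\la$. Then $u$ is defined on the whole future of $\Gamma_0$ in $[0,t_*]\times\mathbb R^3$. Let $y$ stand for either $\trch-\frac2r$ or $\trch-\frac2{n(t-u)}$. For $2\le q\le4$,
\begin{align}
\|y\|_{L^2_tL^\infty_x}+\|\chih\|_{L^2_tL^\infty_x}+\|\eta\|_{L^2_tL^\infty_x}&\les\la^{-\frac12-3\ep_0},\label{A1}\\
\|y\|_{L^q(\stu)}+\|\chih\|_{L^q(\stu)}+\|\eta\|_{L^q(\stu)}&\les\la^{-3\ep_0}.\label{A2}
\end{align}
In the exterior region $r\ge t/2$, for every $0<\ep<\ep_0$,
\begin{equation}\label{A3}
|\trch-\tfrac2s|\les t^{-1}\la^{-4\ep_0},\qquad|\chih|+|\eta|\les t^{-1}\la^{-\ep_0}+\la^\ep\|\pr H(t)\|_{L^\infty_x}.
\end{equation}
The derivatives of $\trch$ satisfy, for some constant $C$,
\begin{align}
\Big\|\sup_{r\ge t/2}\|(\nabb,\Lb)y\|_{L^2(\stu)}\Big\|_{L^1_t}&\le\la^{-3\ep_0},\label{A4}\\
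\sup_{u\le t/2}\|(\nabb,\Lb)y\|_{L^\infty(\stu)}&\les\la^Ct^{-1}.\label{A5}
\end{align}
\end{theorem}

\begin{remark}
The wording differs from that of \cite{KR2} in three places.
\begin{enumerate}
\item Admissibility is not repeated in the statement there. It is the standing background estimate $\|\pr G\|_{L^2_tL^\infty_x}\les\la^{-1/2-4\ep_0}$ of the series, see \cite[Section 2.1]{KR3}.
\item The bound for $\chih$ in \eqref{A3} is printed there without the factor $\la^\ep$. The proof given there produces this factor, and the theorem is stated with it in \cite{KR1}, where it is applied. We make no claim about the bound without it.
\item The bound \eqref{A5} is printed as $\la^C$, which is what we obtain for $t\ge1$. No bound can be uniform as $t\to0$. Indeed, at the vertex $\trch-\frac2{n(t-u)}$ tends to $-k_{NN}+(T+2N)\log n$, which in general depends on the direction $N$.
\end{enumerate}
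\end{remark}

\section{Null structure equations}\label{s:null}

We label the generators of $C_u$ by their initial direction $\om\in\mathbb S^2$ and use $(t,\om)$ as coordinates. Then $\frac d{dt}=nL$, and we let $\frac d{dt}$ act on the coordinate components of tensors. The round metric is $\mathring g$, and the area element of $\stu$ is $J\,d\om$. Put $\chi'=b^{-1}\chi$ and $\alpha=\R(\cdot,L')L'$. The first variation, Riccati, Raychaudhuri, Codazzi and Gauss equations hold for every Lorentz metric:
\begin{gather}
\tfrac d{dt}\gs=2n\chi,\qquad\tfrac d{dt}J=n\trch\,J,\qquad\slashed\D_{L'}\chi'+\chi'^2=-\alpha,\label{var}\\
L\trch+\tfrac12(\trch)^2=-|\chih|^2-\bar k\trch-\R_{LL},\qquad\bar k=k_{NN}-N\log n,\label{ray}\\
\dv\chi-\nabb\trch+\chi\cdot k_N-\trch\,k_N=\textstyle\sum_B\langle\R(e_B,\cdot)L,e_B\rangle,\label{codazzi}\\
K=\det\theta+K_h.\label{gauss}
\end{gather}
Here $\slashed\D$ is the projection of $\D$ to $\stu$, the frame $e_1,e_2$ is orthonormal, and $K_h$ is the sectional curvature of $h$ on its span. In coordinates, $\R(e_1,e_2)$ and $K_h$ contain derivatives of the Christoffel symbols only in the directions $e_1,e_2$. Hence
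\begin{equation}\label{tang}
|\R(e_1,e_2)|+|K_h|\les|\nabb\pr H|+|\pr H|^2,
\end{equation}
where $\nabb$ acts on the Cartesian components of $\pr H$ as scalars.

\begin{proposition}\label{mass}
The mass aspect function $\mu=K-\dv\eta$ satisfies
\begin{equation}\label{cons}
\frac d{dt}(J\mu)=J\dv U,\qquad U=n\big(2\chih\cdot\eta-\trch\,\etab+\R_{L\,\cdot}\big).
\end{equation}
\end{proposition}

\begin{proof}
The coordinate fields $\pr_A$ of $\mathbb S^2$ commute with $nL$. By \eqref{frame},
\[
\D_AL'=b^{-1}\chi_A^B\pr_B-\eta_AL',\qquad\D_{nL}\pr_B=\D_B(nL)=n\chi_B^C\pr_C+\etab_B\,nL .
\]
Since $L'$ is geodesic, $\D_{nL}\D_AL'=\R(nL,\pr_A)L'$. Taking the scalar product with $\Lb$ gives
\[
\tfrac d{dt}\eta_A=n\chi_A^B\etab_B+\tfrac n2\langle\R(L,\pr_A)L,\Lb\rangle .
\]
By the definition of the Ricci tensor, $\frac12\langle\R(L,\cdot)L,\Lb\rangle$ equals the right side of \eqref{codazzi} minus $\R_{L\,\cdot}$. Since $\etab+k_N=\nabb\log n$, we obtain
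\begin{equation}\label{damour}
\tfrac d{dt}\eta=Z+n\trch\,\etab-n\R_{L\,\cdot},\qquad Z=\dv(n\chi)-\nabb(n\trch).
\end{equation}
From $\frac d{dt}(J\gs^{AB})=-2nJ\chih^{AB}$ we get
\[
\tfrac d{dt}(J\dv\eta)=J\dv\big(\tfrac d{dt}\eta-2n\chih\cdot\eta\big).
\]
The variation of the Gauss curvature under $\frac d{dt}\gs=2n\chi$ is $\frac d{dt}(JK)=J\dv Z$. When we subtract, $Z$ cancels.
\end{proof}

\begin{lemma}\label{cross}
Where the cones form a foliation,
\[
\Lb\trch=(\trch)^2-2\mu+O\big(|\trch||\pr H|+|\chih|^2+|\eta|^2+|\pr H|^2+|\Ric|\big).
\]
\end{lemma}

\begin{proof}
The surfaces $\stu$ foliate $\Sigma_t$ with lapse $b$. The second variation formula and the traced Gauss equation give
\[
N\tr\theta=K-b^{-1}\slashed\Delta b-\tfrac12\big(R_h+(\tr\theta)^2+|\theta|^2\big),
\]
where $R_h$ is the scalar curvature of $h$. The constraint equations of $\Sigma_t$ give $R_h=O(|k|^2+|\Ric|)$ and
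\[
N(\gs^{AB}k_{AB})=\dv k_N+O\big(|k|(|\theta|+|\nabb\log b|)+|\Ric|\big).
\]
Subtracting, we find $N\trch=\mu-\frac34(\trch)^2$ up to the stated error. Now use $\Lb=L-2N$ and \eqref{ray}.
\end{proof}

\section{Properties of the metric $H$ and its Ricci tensor}\label{s:metric}

\subsection{Background estimates}
Put
\[
A(t)=\|\pr G(t)\|_{L^\infty_x}+\la^{-1},\qquad a(t)=\|\pr H(t)\|_{L^\infty_x}+\la^{-1}.
\]
Then $a\les A\le\M A$, where $\M$ is the Hardy--Littlewood maximal operator on $[0,t_*]$. Admissibility and the maximal theorem give
\begin{equation}\label{aL2}
\|\M A\|_{L^2_t}^2\les\de\la^{-1},\qquad\|\M A\|_{L^1_t}\les\de .
\end{equation}

The letter $F$ denotes smooth functions which may change at each occurrence. We take them to be compactly supported and defined for all matrices. Solving \eqref{reduced} for $\pr_t^2G$ shows that every second derivative of $G$ has the form
\begin{equation}\label{second}
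\pr^2G=\nabla\big(F(G)\pr G\big)+F(G)\,\pr G\,\pr G .
\end{equation}
By \eqref{hyp}, scaling, and the Sobolev and Bernstein inequalities, at each time
\begin{gather}
\|\pr^2G\|_{L^2}+\|\pr G\|_{L^6}+\|\pr G\|_{L^4}^2\les\la^{-1/2},\label{sob}\\
|G-H|+|\nabla^j\pr H|+|\nabla^j\pr^2H|\les_j\la^{-1/2},\qquad j\ge0.\label{smooth}
\end{gather}
In particular $H$ is uniformly Lorentzian and the $\Sigma_t$ are uniformly spacelike.

\subsection{The Ricci defect}
Write $f^z(t,x)=f(t,x-z)$ and $d\pi=(1+|z|)^{-6}dz$ for $z\in\mathbb R^3$.

\begin{lemma}\label{ricci}
We have $|H-G^z|\les(1+|z|)A$ and $|\Ric(H)|\les A^2$. For every spatial unit vector $X$,
\[
|X\R_{\alpha\beta}|\les\int\big(A\,|X\pr G^z|+A^2|\pr G^z|\big)\,d\pi(z).
\]
\end{lemma}

\begin{proof}
The first bound follows from
\begin{equation}\label{diff}
H-G^z=\int_0^1\!\!\int\mathcal K(z')\,(z-z')\cdot\nabla G^{z+\tau(z'-z)}\,dz'\,d\tau .
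\end{equation}
Since $\Ric(G)=0$, we have $\Ric(H)=\Ric(H)-P\,\Ric(G)$, which has the form
\[
\int\mathcal K(z)\big(F(H)-F(G^z)\big)\pr^2G^z\,dz+F(H)\,\pr H\,\pr H-P\big(F(G)\,\pr G\,\pr G\big),
\]
with the same $F$ twice in the integral. Insert \eqref{second} and integrate by parts in $z$. All terms become quadratic in first derivatives, except those of the form
\[
\int\nabla\mathcal K(z)F(H,G^z)(H-G^z)\,\pr G^z\,dz .
\]
These become quadratic as well once we insert \eqref{diff}. Thus $\R_{\alpha\beta}$ is a finite sum of terms
\[
\int F(H,G^{z_1})\,\pr G^{z_1}\,\pr G^{z_2}\,d\nu(z_1,z_2),
\]
where the measures $\nu$ depend only on $\mathcal K$. Both marginals of $|\nu|$ are bounded by a multiple of $d\pi$. For the terms coming from \eqref{diff} this holds because one of $\tau$, $1-\tau$ is at least $\frac12$. The remaining claims follow from this representation and the product rule.
\end{proof}

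\section{Bootstrap assumption and construction of the cones}\label{s:cones}

On $C_u$ we use the notation
\[
\rho=t-u,\qquad n_0=n(\Gamma_u),\qquad\ab=\frac1\rho\int_u^ta(t')\,dt' .
\]
Then
\begin{equation}\label{abar}
\la^{-1}\le\ab\les\min\big(\M A(t),\ \de/\rho,\ 1\big).
\end{equation}
When studying one cone, we make a bounded affine change of coordinates which preserves $t$, so that $\Gamma_u=(u,0)$ and $H(\Gamma_u)=-n_0^2dt^2+dx^2$. We write $\|\cdot\|_p$ for the $L^p$ norm on $\stu$ with respect to the \emph{normalized} area measure.

We shall use the Calder\'on--Zygmund inequalities on the round sphere. For $1<p<\infty$,
\begin{equation}\label{CZ}
\|\mathring\nabla^2f\|_{L^p}\les_p\|\mathring\Delta f\|_{L^p},\qquad
\|\mathring\nabla f\|_{L^p}\les_p\|X\|_{L^p}\quad\text{if }\mathring\Delta f=\mathring\nabla\cdot X .
\end{equation}

\begin{proposition}\label{cones}
Let $2\le p<\infty$ and $0<\ep\le\ep_0$, and let $\la$ be large. For every axis, the cones $C_u$ foliate the future of $\Gamma_0$ up to time $t_*$, and $L'=-\D u$. The following bounds hold uniformly in the axis.
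\begin{enumerate}
\item[(i)] Each of $\frac n{n_0},\frac b{n_0},\frac s{n_0\rho},\frac r{n_0\rho},\frac J{(n_0\rho)^2}$ equals $1+O(\rho\ab)$, and $N=\om+O(\rho\ab)$.
\item[(ii)] $\trch=\frac2{n_0\rho}+O(\ab)$ and $\gs=(n_0\rho)^2(\mathring g+O(\de^{1/2}))$.
\item[(iii)] $\stu=\{n_0\rho\,e^{\varphi(\vartheta)}\vartheta:\vartheta\in\mathbb S^2\}$, where $|\varphi|+|\mathring\nabla\varphi|\les\rho\ab$.
\item[(iv)] $\|\chih\|_p\les\|\pr H\|_p+\ab$ and $\|\chih\|_\infty\les\la^\ep(a+\ab)$.
\item[(v)] $|\chih|+|\eta|+\rho|\nabb\chi|+\rho|\nabb\eta|\les\la^C$, with $C$ independent of $p$ and $\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $u$. Let $\sigma$ be the affine parameter of $L'$, so that $d\sigma=nb\,dt$ and $ds=n\,dt$.

\emph{Step 1: the generators.} The geodesic equation is an ordinary differential equation in $t$ for $(x,L')$, and it gives $|\frac d{dt}L'^\alpha|\les a|L'|$. Hence $L'$ and $H$ differ from their values at the vertex by $O(\rho\ab)$. Integrating once more,
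\begin{equation}\label{pos}
x=n_0\rho\big(\om+O(\rho\ab)\big),\qquad\sigma=n_0^2\rho\big(1+O(\rho\ab)\big).
\end{equation}
This proves (i), except for $r$ and $J$.

By \eqref{smooth}, the right side of the geodesic equation has bounded derivatives of all orders in $(x,L')$. So for $\rho\le c$, with $c$ a small constant, we have in every $C^j(\mathbb S^2)$
\[
x=n_0\rho\,\om+O(\rho^2),\qquad L'=L'|_{\rho=0}+O(\rho).
\]
In the same sense it follows that
\begin{equation}\label{vertex}
\gs=(n_0\rho)^2(\mathring g+O(\rho)),\qquad\chi_A^B=(n_0\rho)^{-1}\de_A^B+O(1),\qquad b=n_0+O(\rho).
\end{equation}
In particular (v) holds for $\rho\le c$.

Let $t_1\le t_*$ be maximal such that $\om\mapsto x(t,\om)$ is an immersion for $u<t<t_1$ and the \emph{bootstrap assumption}
\begin{equation}\label{boot}
\int_u^{t_1}\|\chih\|_\infty^2\,dt\le\la^{-1}
\end{equation}
holds. By \eqref{vertex}, $t_1>u$. In Steps 2--4 we take $t<t_1$.

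\emph{Step 2: the trace.} By \eqref{var}, $\zeta=\tr\chi'-2/\sigma$ satisfies
\[
\pr_\sigma(\sigma^2\zeta)=-\sigma^2\big(\tfrac12\zeta^2+|\chih'|^2+\R_{L'L'}\big),
\]
and it is bounded near the vertex. By \eqref{boot} and Lemma \ref{ricci}, $|\zeta|\les\la^{-1}+\int_0^\sigma\zeta^2$. Since $\sigma\les\de\la$, continuity gives $|\zeta|\les\la^{-1}$. With \eqref{pos} this proves the estimate for $\trch$. Since $\pr_\sigma\log(J/\sigma^2)=\zeta$, it also gives (i) for $J$, and hence for $r$. Finally
\[
\tfrac d{dt}(\rho^{-2}\gs)=\rho^{-2}\big(2n\chih+O(\ab)\gs\big),\qquad\int_u^t(\|\chih\|_\infty+\ab)\,dt'\les\de^{1/2},
\]
which completes (ii).

\emph{Step 3: the traceless part in $L^p$.} By Step 1, the Euclidean normal of $\stu$ makes an angle $O(\rho\ab)=O(\de)$ with $x$. The radial projection of the immersed sphere to $\mathbb S^2$ is therefore a covering, hence a diffeomorphism. This proves (iii).

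The Euclidean first and second fundamental forms of the graph are
\[
(n_0\rho e^\varphi)^2(\mathring g+d\varphi\otimes d\varphi),\qquad
\frac{n_0\rho e^\varphi}{\sqrt{1+|\mathring\nabla\varphi|^2}}\big(\mathring g+d\varphi\otimes d\varphi-\mathring\nabla^2\varphi\big).
\]
Passing to $h$ changes each form by a relative error $O(\rho\ab)$, and adds a Christoffel term to the second. Therefore, as endomorphisms,
\[
n_0\rho\,\chi=\mathrm{Id}-\mathring\nabla^2\varphi+O\big(\de|\mathring\nabla^2\varphi|+\rho\ab+\rho|\pr H|\big).
\]
Take the trace and use (ii). We find that $\mathring\Delta\varphi$ is bounded by the error term. Since $\de$ is small, \eqref{CZ} gives $\|\mathring\nabla^2\varphi\|_p\les\rho(\ab+\|\pr H\|_p)$. The first half of (iv) follows.

\emph{Step 4: the crude bound} (v). We claim that the linearized geodesic flow, between any two points of a generator, has norm at most $\la^C$. This is clear for $\rho\le c$.

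On the part $\rho\ge c$, (ii) and \eqref{boot} give $\int|\chi'|\les\log\la$ and $\int|\chi'|^2\les1$. The curvature is bounded, so the Riccati equation gives $|\chi'|\les\la$. Take a parallel null frame containing $L'$. It stays bounded because $\int a\les1$. In this frame the Jacobi equation is triangular. The component transversal to $C_u$ is linear in $\sigma$. The two angular components solve $Z''+\alpha Z=f$, where $f$ is bounded by the transversal component. The second derivative of the $L'$ component is bounded by the other three components. By the Riccati equation, the equation for $Z$ is equivalent to
\[
Z'=\chi'Z+W,\qquad W'=-\chi'W+f .
\]
Gronwall's inequality, applied first to $W$ and then to $Z$, proves the claim.

Now differentiate the geodesic equation twice in $\om$. The claim and Duhamel's formula bound the first two $\om$-derivatives of $(x,L')$ by a power of $\la$. By \eqref{frame}, the quantities in (v) are polynomials in these derivatives and in $\gs^{-1}$, with bounded coefficients. Since $\gs^{-1}$ is bounded for $\rho\ge c$, (v) follows.

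For a tensor $\xi$ on $\stu$ and $0<\kappa\le1$, averaging $|\xi|$ over discs of radius $\kappa\rho$ gives
\[
\|\xi\|_\infty\les\kappa^{-2/p}\|\xi\|_p+\kappa\rho\|\nabb\xi\|_\infty .
\]
Take $\kappa=\la^{-C-1}$. By (v), for $p=p(\ep)$ large,
\begin{equation}\label{upgrade}
\|\xi\|_\infty\les\la^\ep\|\xi\|_p+\la^{-1},\qquad\xi=\chih\ \text{ or }\ \xi=\eta .
\end{equation}
This gives the second half of (iv).

\emph{Step 5: conclusion.} By (iv) and \eqref{aL2}, the left side of \eqref{boot} is $O(\la^{2\ep}\de\la^{-1})$, which is much smaller than $\la^{-1}$. By (ii), the map $\om\mapsto x(t_1,\om)$ is still an immersion. Hence $t_1=t_*$.

Finally let $u$ vary, and let $\pr_u$ be the coordinate field of the parameters $(t,u,\om)$. It comes from a variation through null geodesics, so $\langle\pr_u,L'\rangle$ is constant along each generator. At the vertex it equals $\langle nT,L'\rangle=-1$. Thus $\langle\pr_u,N\rangle=-b<0$. As $u$ increases from $0$ to $t$, the embedded spheres $\stu$ therefore move strictly inward, and they shrink to $\Gamma_t$. So they foliate the region bounded by $S_{t,0}$, with $\Gamma_t$ removed, and $L'=-\D u$. Future causal curves cannot leave through the null boundary $C_0$, so the foliated region is the future of $\Gamma_0$.
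\end{proof}

\section{Asymptotics Theorem}\label{s:asymp}

By (i) and (ii) we have $|\trch|\les\rho^{-1}$ and
\begin{equation}\label{ybound}
|y|+|\trch-\tfrac2s|\les\ab .
\end{equation}

\subsection{Estimates for $\eta$}
By \eqref{vertex}, $J\mu\to1$ at the vertex. We regard $U$ as a vectorfield and use $J\dv U=\mathring\nabla\cdot(JU)$. Then \eqref{cons} integrates to
\begin{equation}\label{Y}
\mu=J^{-1}+\dv Y,\qquad Y^A=J^{-1}\int_u^tJU^A\,dt' .
\end{equation}
Put $\mathcal I=\int_u^{t_*}\|\chih\|_\infty\|\eta\|_\infty\,dt$, which is finite by (v). We have $|U|\les|\chih||\eta|+a/\rho+A^2$. Writing $\rho'=t'-u$, we obtain from (ii)
\[
|Y|\les\frac1\rho\int_u^t\rho'\,\|U\|_\infty\,dt'\les\ab+\mathcal I .
\]

Next we write $K-J^{-1}$ as a divergence. Let $\nu:\stu\to\mathbb S^2$ give the components of $N$ in the orthonormal frame $h^{-1/2}\pr_i$. This frame identifies $T\stu$ with $\nu^*T\mathbb S^2$, and the two connections differ by a $1$-form $\beta_1=O(|\pr H|)$. Comparing their curvatures,
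\[
KJ\,d\om=\nu^*d\om+d\beta_1 .
\]
By (i), $|\nu-\om|\les\rho\ab$. The homotopy formula along the short arcs from $\om$ to $\nu(\om)$ gives $\nu^*d\om-d\om=d\beta_2$, where
\[
|\beta_2|\les\rho\ab\,\big(|\nabb\nu|+|\nabb\om|\big)\les\rho\ab\,\big(\rho^{-1}+|\chih|+|\pr H|\big).
\]
Combining this with \eqref{Y} and \eqref{frame}, we find
\[
\slashed\Delta\log b=K-J^{-1}-\dv(Y+k_N)=\dv X,\qquad|X|\les|\pr H|+|\chih|+\ab+\mathcal I .
\]
By (ii), after rescaling this is an equation on the round sphere, with an additional term $O(\de^{1/2})\mathring\nabla\log b$ under the divergence. The second inequality in \eqref{CZ} absorbs that term. Together with (iv), we get
\[
\|\eta\|_p\les\|\pr H\|_p+\ab+\mathcal I .
\]
By \eqref{upgrade}, $\|\eta\|_\infty\les\la^\ep(a+\ab+\mathcal I)$. Inserting this and (iv) into the definition of $\mathcal I$ gives $\mathcal I\les\la^{2\ep}\de(\la^{-1}+\mathcal I)$. Hence $\mathcal I\le\la^{-1}\le\ab$, and
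\begin{equation}\label{etabound}
\|\chih\|_p+\|\eta\|_p\les\|\pr H\|_p+\ab,\qquad\|\chih\|_\infty+\|\eta\|_\infty\les\la^\ep(a+\ab).
\end{equation}

\subsection{Proof of \eqref{A1}--\eqref{A3}}
Set
\[
\Theta=|\chih|+|\eta|+|\pr H|+\ab,\qquad m(t)=\la^{\ep_0}\M A(t).
\]
By \eqref{ybound} and \eqref{etabound}, $|y|+\Theta\les m$. So \eqref{A1} follows from \eqref{aL2}. In the exterior region $\rho\gtrsim t$, hence $\la^{-1}\le\ab\les\de/t$, and the same two bounds give \eqref{A3}.

Integrating $\nabla|f|^4$ outward along rays from the graph (iii) gives the trace inequality $\|f\|_{L^4(\stu)}^4\les\|f\|_{L^6}^3\|\nabla f\|_{L^2}$. By \eqref{sob} and H\"older's inequality, for $2\le q\le4$ and all $z$,
\begin{equation}\label{trace}
\|\pr G^z\|_{L^q(\stu)}+\|\pr H\|_{L^q(\stu)}\les\rho^{\frac2q-\frac12}\la^{-\frac12}\le\de^{1/2}.
\end{equation}
Also $\rho^{2/q}\ab\le\rho^{2/q-1/2}\|a\|_{L^2_t}\les\de$. Thus \eqref{etabound} gives $\|\Theta\|_{L^q(\stu)}\les\de^{1/2}=\la^{-4\ep_0}$, which proves \eqref{A2}.

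\subsection{Energy estimates on $C_u$}
In the rest of this section $\|\cdot\|$ is the norm of $L^2(\stu)$, without normalization.

\begin{lemma}\label{flux}
Let $\mathcal F(t)^2=\int\|\nabb\pr G^z\|^2\,d\pi(z)$. Then $\int_u^{t_*}\mathcal F^2\,dt\les\la^{-1}$.
\end{lemma}

\begin{proof}
Fix $z$ and let $\phi$ be a component of $\pr G^z$. By \eqref{sob} and the differentiated equation \eqref{reduced},
\[
\|\pr\phi\|_{L^2_x}\les\la^{-1/2},\qquad\|(G^z)^{\alpha\beta}\pr_\alpha\pr_\beta\phi\|_{L^2_x}\les A\la^{-1/2}.
\]
For a metric $g$ consider the energy current
\[
\mathcal J^\alpha[g]=\big(g^{\alpha\mu}g^{0\nu}-\tfrac12g^{\alpha0}g^{\mu\nu}\big)\pr_\mu\phi\,\pr_\nu\phi .
\]
Then $\|\pr_\alpha\mathcal J^\alpha[G^z]\|_{L^1_x}\les A\la^{-1}$. We apply the divergence theorem inside $C_u$, which is justified for classical solutions by mollification. It shows that the flux of $\mathcal J[G^z]$ through $C_u$ is $O(\la^{-1})$. On the other hand,
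\[
\mathcal J^\alpha[H]\,\pr_\alpha u=\frac{|L\phi|^2+|\nabb\phi|^2}{2nb},\qquad\big|\mathcal J[H]-\mathcal J[G^z]\big|\les(1+|z|)A\,|\pr^2G^z|^2,
\]
by Lemma \ref{ricci}. Integrating in $d\pi(z)$, we obtain
\[
\int_u^{t_*}\mathcal F^2dt\les\la^{-1}+\int_u^{t_*}A\int_{\mathbb R^3}|\pr^2G(t,x')|^2\Big(\int_{x\in\stu}(1+|x-x'|)^{-5}\Big)dx'\,dt .
\]
The innermost integral is bounded, by (iii). We conclude with \eqref{sob} and \eqref{aL2}.
\end{proof}

Put $\mathcal G=\mathcal F+m$, so that $\|\mathcal G\|_{L^2_t}\les\la^{-1/2}$. Clearly $\|\nabb\pr H\|\les\mathcal F$. Angular derivatives of the Cartesian components of $L$ and $N$ are $O(\rho^{-1}+\Theta)$, and $\|\rho^{-1}+\Theta\|\les1$. Using also Lemma \ref{ricci} and \eqref{trace}, we get
\begin{equation}\label{sources}
\|\nabb(k_N,\etab,\bar k)\|\les\mathcal G,\qquad\|\nabb(\R_{LL},\R_{L\,\cdot})\|\les A\mathcal F+A^2\les m\,\mathcal G .
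\end{equation}

\subsection{Estimates for $\nabb\trch$ and $\mu$}
Let $\mathcal D(t)=\|\nabb\trch\|+\|\dv Y\|$. By \eqref{gauss}, \eqref{tang}, (i) and (ii),
\begin{equation}\label{K}
|K-J^{-1}|\les\rho^{-1}\Theta+\Theta^2+|\nabb\pr H|,\qquad\text{so}\qquad\|K-J^{-1}\|\les\mathcal G .
\end{equation}
By \eqref{codazzi}, \eqref{Y} and $\curl\eta=\curl k_N$,
\[
\|\dv\chih\|+\|\dv\eta\|+\|\curl\eta\|\les\mathcal D+\mathcal G .
\]
On any closed surface, integration by parts gives (see \cite[Chapter 2]{CK})
\[
\int|\nabb\chih|^2+2K|\chih|^2=2\int|\dv\chih|^2,\qquad\int|\nabb\eta|^2+K|\eta|^2=\int|\dv\eta|^2+|\curl\eta|^2 .
\]
The negative part of $K$ contributes at most a multiple of $\|K-J^{-1}\|\,\|\Theta^2\|\les\mathcal G^2$. Hence
\begin{equation}\label{hodge}
\|\nabb\chi\|+\|\nabb\eta\|\les\mathcal D+\mathcal G .
\end{equation}

Multiply \eqref{ray} by $n$ and differentiate in $\om$. Together with \eqref{Y}, this gives the two transport equations
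\[
\tfrac d{dt}(J\nabb\trch)=JU',\qquad\tfrac d{dt}(J\dv Y)=J\dv U,
\]
where
\[
U'=-\tfrac12(\trch)^2\nabb n-\nabb\big(n|\chih|^2+n\bar k\trch+n\R_{LL}\big).
\]
Both transported quantities vanish at the vertex. By \eqref{sources} and \eqref{hodge},
\[
\|U'\|+\|\dv U\|\les m(\mathcal D+\mathcal G)+\rho^{-1}\mathcal G .
\]
By (ii), the $L^2$ norms of $J\nabb\trch$ and $J\dv Y$ on the round sphere are comparable to $\rho^2\|\nabb\trch\|$ and $\rho\|\dv Y\|$. Integrating and using $\rho'\le\rho$, we find
\[
\rho\mathcal D\les\int_u^t\big(m\rho'\mathcal D+\rho'm\mathcal G+\mathcal G\big)dt'\les\int_u^tm\rho'\mathcal D\,dt'+\frac\rho\la+\Big(\frac\rho\la\Big)^{1/2}.
\]
Since $\rho\le\la$ and $\|m\|_{L^1_t}\les\la^{-7\ep_0}$, Gronwall's inequality yields
\begin{equation}\label{Dbound}
\mathcal D\les(\la\rho)^{-1/2}.
\end{equation}

\subsection{Proof of \eqref{A4} and \eqref{A5}}
We have $\Lb t=n^{-1}$ and $\Lb u=2b^{-1}$. By the first variation of area, $\frac2r\pr_tr$ and $-\frac2r\pr_ur$ are the averages over $\stu$ of $n\trch$ and $b\tr\theta$. By (i) and (ii), both $\Lb r$ and $\Lb(n\rho)$ therefore equal $-1+O(\rho(a+\ab))$. Hence each of
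\[
\Lb\Big(\frac2r\Big),\qquad\Lb\Big(\frac2{n\rho}\Big),\qquad(\trch)^2-2J^{-1}
\]
equals $2(n_0\rho)^{-2}+O((a+\ab)/\rho)$. Moreover $\nabb r=0$ and $|\nabb(n\rho)^{-1}|\les a/\rho$. Lemma \ref{cross} and \eqref{Y} now give
\begin{equation}\label{Dy}
|(\nabb,\Lb)y|\les|\nabb\trch|+|\dv Y|+\frac{a+\ab}\rho+\Theta^2+|\Ric| .
\end{equation}
In the exterior region, \eqref{Dbound} and \eqref{Dy} imply
\[
\|(\nabb,\Lb)y\|\les(\la t)^{-1/2}+m+t_*A^2 .
\]
The integral of the right side over $[0,t_*]$ is $O(\la^{-4\ep_0})$. This proves \eqref{A4} for large $\la$.

Finally, $\dv Y=K-J^{-1}-\dv\eta$. By (v), \eqref{K} and \eqref{smooth}, every term in \eqref{Dy} is $O(\la^C/\rho)$ for a larger $C$. This proves \eqref{A5} and completes the proof of Theorem \ref{asymp}. \qed

\section{Strichartz inequality and the Main Theorem}\label{s:main}

Besides the existence of the optical functions, we need only the following consequences of (i)--(iii):
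\begin{equation}\label{need}
b=n+O(\rho\ab),\qquad J\approx\rho^2,\qquad\Div L'=\frac{\trch}b=\frac2{n^2\rho}+O(\ab)=\frac{2L't}\rho+O(\ab),
\end{equation}
and $\stu$ lies within distance $O(\rho)$ of the vertex. Here $\Div$ is the space-time divergence. The space-time volume element is $nbJ\,dt\,du\,d\om$.

\subsection{Overlap of thickened cones}
Given a point $\mathsf p\in\Sigma_\tau$ with $\tau\ge3$, let $u$ be the optical function of the axis through $\mathsf p$. Define
\[
\Xi_{\mathsf p}=(1+\rho)^{-1}\ \text{ where }|u-\tau|\le1,\qquad\Xi_{\mathsf p}=0\ \text{ elsewhere}.
\]

\begin{lemma}\label{overlap}
Let $\tau\ge3$. For the integers $j\ge0$ with $t_j=\tau+j\le t_*$, let $\mathsf p_j\in\Sigma_{t_j}$ be arbitrary points and let $c_j\ge0$. Then
\[
\Big\|\sum_jc_j\Xi_{\mathsf p_j}\Big\|_{L^\infty_tL^2_x}^2\les\log\la\ \sum_jc_j^2 .
\]
\end{lemma}

\begin{proof}
A subscript $j$ refers to the axis through $\mathsf p_j$. Choose smooth functions $f,w\ge0$ as follows. The function $f$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The function $w(\rho)$ vanishes for $\rho\le1$ and equals $1/\rho$ for $\rho\ge2$. Put $f_j=f(u_j-t_j)$, $w_j=w(\rho_j)$ and
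\[
W=\sum_jc_jf_jw_j,\qquad V=\sum_jc_jf_jw_jL_j' .
\]
The set $B_j=\{|u_j-t_j|\le2,\ \rho_j\le2\}$ lies within bounded distance of $\mathsf p_j$, so each $\Sigma_t$ meets only boundedly many $B_j$. Since $\Xi_{\mathsf p_j}\le f_jw_j+\mathbf 1_{B_j}$, it suffices to estimate $W$.

Let $Q_{\alpha\beta}=V_\alpha V_\beta-\frac12H_{\alpha\beta}\langle V,V\rangle$. All the $L'_j$ are future directed, so $|Q|\approx Q(T,T)\approx W^2$. We have
\[
\D^\alpha Q_{\alpha\beta}=(\Div V)V_\beta+V^\alpha(\D_\alpha V_\beta-\D_\beta V_\alpha).
\]
Because $L_j'=-\D u_j$ is null, no derivative of $f$ survives in this expression. Explicitly,
\[
(\D^\alpha Q_{\alpha\beta})\D^\beta t=\sum_jc_jf_j\Big[\big(2w_j'\,L_j't+w_j\Div L_j'\big)Vt+n^{-2}w_j'\langle L_j',V\rangle\Big].
\]
Now $w'+w/\rho=0$ for $\rho\ge2$, and $-\langle L_j',L_k'\rangle=L_j'u_k\ge0$. By \eqref{need},
\begin{equation}\label{divQ}
\big|\D^\alpha(Q_{\alpha\beta}\D^\beta t)\big|\les\M A\;W^2+\sum_{j,k}c_jc_kE_{jk},
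\end{equation}
where
\[
E_{jk}=f_kw_k\big(\mathbf 1_{B_j}+f_j|w_j'|\,L_j'u_k\big).
\]

We claim that the space-time integral of $E_{jk}$ is $O((1+|j-k|)^{-1})$. For the first term this holds because $f_kw_k\les(1+|j-k|)^{-1}$ on $B_j$. On the support of the second, $\rho_j,\rho_k\ge1$ and $|\rho_j-\rho_k|\ge|j-k|-4$. Therefore
\[
|w_j'|w_k\les\rho_j^{-2}\rho_k^{-1}\les\frac{\rho_j^{-2}+\rho_k^{-2}}{1+|j-k|}.
\]
Since $L_j'u_k=L_k'u_j$, it is enough by symmetry to treat the term with $\rho_j^{-2}$. In the coordinates $(t,u_j,\om)$,
\[
\int\rho_j^{-2}f_jf_k\,L_j'u_k\les\int f(u_j-t_j)\int_{\mathbb S^2}\Big(\int f(u_k-t_k)\frac{du_k}{dt}\,dt\Big)d\om\,du_j\les1,
\]
because $u_k$ is nondecreasing along each generator. This proves the claim.

By Schur's test, the integral of the double sum in \eqref{divQ} is $O(\log\la\sum c_j^2)$. Since $V=0$ at $t=0$, the divergence theorem gives
\[
\|W(t)\|_{L^2}^2\les\int_0^t\M A\,\|W\|_{L^2}^2\,dt'+\log\la\sum_jc_j^2 .
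\]
Gronwall's inequality and \eqref{aL2} finish the proof.
\end{proof}

\subsection{The dyadic Strichartz inequality}

\begin{proposition}\label{strich}
If $\psi$ has spatial frequencies in $\{\frac12\le|\xi|\le2\}$ and $\la$ is large, then on $[0,t_*]$
\[
\|\pr\psi\|_{L^2_tL^\infty_x}\les(\log\la)^{1/2}\,\mathcal E,\qquad\mathcal E=\|\pr\psi\|_{L^\infty_tL^2_x}+\|\square_H\psi\|_{L^1_tL^2_x}.
\]
\end{proposition}

\begin{proof}
Let $M(t)=\|\psi(t)\|_{L^\infty}+\|T\psi(t)\|_{L^\infty}$. By Bernstein's inequality,
\[
|\pr\psi|+|\nabla T\psi|\les M,\qquad M+\|\psi\|_{L^2_x}\les\mathcal E .
\]

Fix $\mathsf p\in\Sigma_\tau$ with $\tau\ge3$, and a small constant $\kappa>0$. Let $\beta\ge0$ be smooth, even and supported in $[-\kappa,\kappa]$, with $\int_0^\infty\beta\rho^2d\rho=1$. Let $\phi(t,\rho)$ solve the flat radial wave equation $\phi_{tt}=\phi_{\rho\rho}+\frac2\rho\phi_\rho$, with data $(\phi,\phi_t)$ at $t=\tau$ equal to either $(\beta,0)$ or $(0,\beta)$. In both cases $\phi$ is smooth and
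\[
\phi=\rho^{-1}\big(f(t-\rho)-f(t+\rho)\big)
\]
for a smooth $f$ supported in $[\tau-\kappa,\tau+\kappa]$. For $t\ge\tau$ define $\Phi=\phi(t,t-u)$, where $u$ is the optical function of the axis through $\mathsf p$.

Put $e=(nb)^{-1}-n^{-2}=O(\rho\ab)$. The Eikonal equation gives
\[
\langle\D t,\D t\rangle=-n^{-2},\qquad\langle\D t,\D\rho\rangle=e,\qquad\langle\D\rho,\D\rho\rangle=n^{-2}+2e .
\]
By the chain rule,
\[
\square_H\Phi=(\phi_t+\phi_\rho)\,\square_Ht+\Big(\Div L'-\frac2{n^2\rho}\Big)\phi_\rho+2e\,(\pr_t+\pr_\rho)\phi_\rho .
\]
Here $|\square_Ht|\les a$ and $(\pr_t+\pr_\rho)\phi_\rho=O_\kappa((1+\rho)^{-2})$. Thus \eqref{need} implies
\[
|\Phi|+|\pr\Phi|\les_\kappa\Xi_{\mathsf p},\qquad|\square_H\Phi|\les_\kappa\M A\;\Xi_{\mathsf p}.
\]
Apply Green's identity between $\Sigma_\tau$ and $\Sigma_{t_*}$. The axis contributes nothing, since $\Phi$ and $\pr\Phi$ are bounded. We obtain
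\[
\Big|\int_{\Sigma_\tau}\big(\Phi\,T\psi-\psi\,T\Phi\big)\Big|\les_\kappa\mathcal R(\mathsf p),
\]
where
\[
\mathcal R(\mathsf p)=\int_{\Sigma_{t_*}}\Xi_{\mathsf p}\big(|\psi|+|\pr\psi|\big)+\int_0^{t_*}\!\!\int_{\Sigma_t}\Xi_{\mathsf p}\big(|\square_H\psi|+\M A\,|\psi|\big)\,dt .
\]

On $\Sigma_\tau$ the function $\beta(\rho)$ is supported within distance $O(\kappa)$ of $\mathsf p$, and its integral is comparable to $1$, uniformly in $\kappa$. Also $T\Phi=n^{-1}\phi_t+(n^{-1}-b^{-1})\phi_\rho$, and $n^{-1}-b^{-1}=O(\de)$. The two choices of data therefore give
\[
|T\psi(\mathsf p)|+|\psi(\mathsf p)|\le(C\kappa+C_\kappa\de)M(\tau)+C_\kappa\mathcal R(\mathsf p).
\]
Choose $\kappa$ small and then $\la$ large, so that $C\kappa+C_\kappa\de\le\frac18$. Choose $\mathsf p$ so that the left side is at least $\frac14M(\tau)$. Then $M(\tau)\les\mathcal R(\mathsf p)$.

Now let $\tau\in[3,4)$, and select such a point $\mathsf p_j$ at each time $t_j=\tau+j\le t_*$. By the Cauchy--Schwarz inequality, Lemma \ref{overlap} and \eqref{aL2},
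\[
\sum_jc_jM(t_j)\les\sum_jc_j\mathcal R(\mathsf p_j)\les\mathcal E\Big(\log\la\sum_jc_j^2\Big)^{1/2}.
\]
Taking $c_j=M(t_j)$ gives $\sum_jM(\tau+j)^2\les\mathcal E^2\log\la$. Integrate in $\tau$, and use $M\les\mathcal E$ for $t\le3$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use the classical theory of \eqref{reduced}, see \cite{HKM,BCD}. Suppose that, on a time interval of length at most $1$, a classical solution stays in a compact set as in the Metric Hypothesis and satisfies
\begin{equation}\label{final}
\|\pr\g\|_{L^2_tL^\infty_x}\le1 .
\end{equation}
Then the energy inequality gives $\|\pr\g(t)\|_{H^\ell}\les_\ell\|\pr\g(0)\|_{H^\ell}$ for all $\ell\ge1$. By the local existence theorem, the solution therefore extends beyond the interval.

Choose $0<\gamma\le\frac12$ such that $2+\gamma$ does not exceed the Sobolev exponent of the theorem. Suppose that \eqref{final} holds on $[0,T_0]$. Then $|\g(t)-\g(0)|\le T_0^{1/2}$. So for small $T_0$ the Metric Hypothesis holds, with $B_0$ depending only on $\|\pr\g(0)\|_{H^{1+\gamma}}$. By continuity, it suffices to improve the constant in \eqref{final} to $\frac12$ when $T_0$ is small in terms of $B_0$.

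Let $P_\la$ be the Littlewood--Paley projection to frequencies $\la/2\le|\xi|\le2\la$. We first check the usual commutator bound
\begin{equation}\label{para}
\|\g^{\alpha\beta}\pr_\alpha\pr_\beta P_\la\g\|_{L^2_x}\les\la^{-1-\gamma}\|\pr\g\|_{L^\infty_x}.
\end{equation}
Write \eqref{reduced} as $\pr_t^2\g=F(\g)\nabla\pr\g+F(\g)\pr\g\,\pr\g$. The standard product and composition estimates \cite[Chapter 2]{BCD} give
\[
\|\nabla F(\g)\|_{H^{1+\gamma}}\les1,\qquad\|F(\g)\pr\g\,\pr\g\|_{H^{1+\gamma}}\les\|\pr\g\|_{L^\infty}.
\]
It remains to bound $[P_\la,F(\g)]\nabla\pr\g$. Split $\pr\g=v_1+v_2$, where $v_1$ is a smooth cut-off to frequencies at most $\la/8$. Only the frequencies of $F(\g)$ comparable to $\la$ interact with $v_1$, so its contribution is $O(\la^{-2-\gamma}\cdot\la\|\pr\g\|_{L^\infty})$. For $v_2$, integration by parts in the kernel of the commutator gives $O(\|\nabla F(\g)\|_{L^\infty}\|v_2\|_{L^2})$, and $\|v_2\|_{L^2}\les\la^{-1-\gamma}$. This proves \eqref{para}.

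On an admissible interval $I$ put $\psi(t,x)=(P_\la\g)(\la^{-1}t,\la^{-1}x)$. By \eqref{hyp}, \eqref{para} and $|G-H|+|\pr H|\les A$,
\[
\|\pr\psi\|_{L^2_x}\les\la^{-\frac12-\gamma},\qquad\|\square_H\psi\|_{L^2_x}\les A\,\la^{-\frac12-\gamma}.
\]
Apply Proposition \ref{strich} and undo the scaling. For large $\la$ we get
\[
\|P_\la\pr\g\|_{L^2_IL^\infty_x}\les\la^{-\gamma}(\log\la)^{1/2}.
\]
Summing the squares over the $O(\la^{8\ep_0})$ admissible intervals,
\[
\|P_\la\pr\g\|_{L^2_{[0,T_0]}L^\infty_x}\les\la^{4\ep_0-\gamma}(\log\la)^{1/2}\les\la^{-\ep_0}.
\]
We use this above a large frequency $\Lambda$, and Bernstein's inequality below it. The result is
\[
\|\pr\g\|_{L^2_{[0,T_0]}L^\infty_x}\le C(B_0)\big(T_0^{1/2}\Lambda^{1/2}+\Lambda^{-\ep_0}\big).
\]
Choosing first $\Lambda$ and then $T_0$, in terms of $B_0$ only, makes the right side at most $\frac12$. \qed

\begin{thebibliography}{KRT}

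\bibitem[Al]{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem[BC]{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999), 1337--1377.

\bibitem[BCD]{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem[CK]{CK} D. Christodoulou and S. Klainerman, \emph{The Global Nonlinear Stability of the Minkowski Space}, Princeton University Press, 1993.

\bibitem[Da]{Da} T. Damour, \emph{Surface effects in black hole physics}, Proceedings of the Second Marcel Grossmann Meeting on General Relativity, North-Holland, 1982.

\bibitem[HKM]{HKM} T. Hughes, T. Kato and J. Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. 63 (1977), 273--294.

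\bibitem[KR1]{KR1} S. Klainerman and I. Rodnianski, \emph{Rough solutions of the Einstein-vacuum equations}, Ann. of Math. 161 (2005), 1143--1193; arXiv:math/0109173.

\bibitem[KR2]{KR2} S. Klainerman and I. Rodnianski, \emph{The causal structure of microlocalized rough Einstein metrics}, Ann. of Math. 161 (2005), 1195--1243; arXiv:math/0109174. Our comments refer to the arXiv version.

\bibitem[KR3]{KR3} S. Klainerman and I. Rodnianski, \emph{Ricci defects of microlocalized Einstein metrics}, arXiv:math/0110090.

\bibitem[KR4]{KR4} S. Klainerman and I. Rodnianski, \emph{A Kirchoff--Sobolev parametrix for the wave equation and applications}, arXiv:math/0603009.

\bibitem[KRT]{KRT} S. Klainerman, I. Rodnianski and T. Tao, \emph{A physical space approach to wave equation bilinear estimates}, arXiv:math/0106091.

\bibitem[LR]{LR} J. Luk and I. Rodnianski, \emph{High-frequency limits and null dust shell solutions in general relativity}, arXiv:2009.08968.

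\bibitem[Sc]{Sc} W. Schlag, \emph{On continuum incidence problems related to harmonic analysis}, arXiv:math/0203291.

\bibitem[ST]{ST} H. Smith and D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005), 291--366.

\bibitem[Ta]{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002), 419--442.

\bibitem[Wa]{Wa} Q. Wang, \emph{A geometric approach for sharp local well-posedness of quasilinear wave equations}, Ann. PDE 3 (2017), Article 12.

\end{thebibliography}

\end{document}
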